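\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\round}[1]{\lfloor #1 \rfloor}

\begin{document}
\title{Effective log Iitaka fibrations: the exact condition on the coefficients.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all sets $\A\subset[0,1]$ of real numbers for which, in every dimension, a single multiple $\round{N(K_X+\Delta)}$ induces the Iitaka fibration of all log canonical pairs with coefficients in $\A$. They are the sets whose finite sums do not approach any integer from above. This condition is strictly weaker than the descending chain condition, and it says that hyperplane arrangements are the only obstruction. It also characterizes the existence of a lower bound for volumes and of a gap for log canonical thresholds. For pairs of log general type we prove a version with no hypothesis on the coefficients.
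\end{abstract}

\section{Introduction.}

Let $f\colon S\to C$ be a minimal complex elliptic surface with multiple fibres of multiplicities $m_i$. By Kodaira's formula, $K_S$ is the pull-back of a $\Q$-divisor of degree
$$
2g(C)-2+\chi(\mathcal{O}_S)+\sum_i\Big(1-\frac1{m_i}\Big).
$$
If this number is positive, it is at least $1/42$. The existence of a uniform multiple of $K_S$ inducing $f$ therefore comes from arithmetic: a sum of numbers $1-1/m$ cannot be just above an integer.

The effective log Iitaka problem asks for the same uniformity for log canonical pairs $(X,\Delta)$ of a given dimension. Some restriction on the coefficients of $\Delta$ is needed, and the customary one is that they lie in a set satisfying the descending chain condition (DCC). Under this hypothesis Todorov \cite{tod}, building on Fujino and Mori \cite{fm}, treated klt pairs of Kodaira codimension one and dimension at most three. Further low dimensional cases are in \cite{tx,chl}, and pairs of log general type are due to Hacon, M$^{\textrm{c}}$Kernan and Xu \cite{hmx}; see also \cite{bz}. After the proof of log abundance \cite{oai1}, the remaining dimensions were settled for finite sets of rational coefficients by OpenAI \cite{oai2,oai3}, and for rational DCC sets by Hu, Liu and Shen \cite{huls}.

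Here we find the necessary and sufficient hypothesis. It turns out to be the arithmetic property that one sees in Kodaira's formula. Write $\A_\infty$ for the set of finite sums of elements of $\A$, with repetitions allowed and with $0$ included.

\begin{defin}
A set $\A\subset[0,1]$ \emph{has gaps} if for every integer $k\ge0$ there is $\gamma_k>0$ such that $\A_\infty\cap(k,k+\gamma_k)=\emptyset$.
\end{defin}

\begin{theo}\label{main}
For a set of real numbers $\A\subset[0,1]$ the following are equivalent.
\begin{description}
\item[(1)] $\A$ has gaps.
\item[(2)] For every $d$ there is $N=N(d,\A)$ with this property. If $(X,\Delta)$ is a projective lc pair of dimension $d$ with coefficients in $\A$ and $\kappa(K_X+\Delta)\ge0$, then $\round{m(K_X+\Delta)}$ induces the Iitaka fibration for every positive multiple $m$ of $N$.
\item[(3)] For every $d$, the positive volumes $\vol(K_X+\Delta)$ of projective lc pairs of dimension $d$ with coefficients in $\A$ are bounded away from zero.
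\item[(4)] For every $d$ there is $\beta\in(0,1)$ with this property. If $X$ is $\Q$-factorial of dimension $d$, the coefficients of $\Delta$ are in $\A$, and $(X,(1-\beta)\Delta)$ is lc, then $(X,\Delta)$ is lc.
\end{description}
If {\bf(1)} fails, then {\bf(2)} and {\bf(3)} fail already for general hyperplanes in one projective space.
\end{theo}

Every DCC set has gaps, but there are many other examples. One is the set of ratios $\frac12,\frac23,\frac35,\frac58,\dots$ of consecutive Fibonacci numbers, and there are also uncountable ones (see \S\ref{gaps}). If $\A$ is not DCC, the volumes fail the DCC even on curves. So {\bf(3)} is not a consequence of a chain condition for volumes.

For pairs of log general type we can dispense with the set $\A$ altogether.

\begin{theo}\label{dich}
Fix $d$ and positive real numbers $\gamma_0,\gamma_1,\dots$. There are integers $N$ and $k_0$ such that every projective lc pair $(X,\Delta)$ of dimension $d$ with $K_X+\Delta$ big satisfies at least one of the following.
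\begin{description}
\item[(i)] $\round{m(K_X+\Delta)}$ defines a birational map for every positive multiple $m$ of $N$.
\item[(ii)] Some sum of coefficients of $\Delta$, with repetitions allowed, lies in $(k,k+\gamma_k)$ for an integer $0\le k\le k_0$.
\end{description}
\end{theo}

In a given dimension, effective birationality therefore holds for whole intervals of coefficients.

\begin{cor}\label{interval}
Let $\mathcal{S}\subset[0,1]\cap\Q$ be a DCC set that is closed in $\R$, and let $\alpha\in(0,1)$ be irrational. For every $d$ there are $\epsilon>0$ and $N$ such that $\round{N(K_X+\Delta)}$ is birational for every projective lc pair of log general type and dimension $d$ with coefficients in $\mathcal{S}\cup(\alpha-\epsilon,\alpha+\epsilon)$.
\end{cor}

The proofs lower the boundary by a uniform amount without changing the Iitaka fibration, and then round it to a fixed denominator. This device appears in \cite[Section 5]{tod}, where it relies on \cite{almo}, and uniform bounds for pseudo-effective thresholds are central in \cite{hmx}. Our task is to obtain such a bound without a chain condition.

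A sequence of counterexamples gives lc Fano pairs whose coefficient vectors converge to a real vector $a$. By convex duality, the gap condition places these vectors below nearby points of the smallest rational affine space containing $a$. On that space we use the uniform rational polytopes of Han, Liu and Shokurov \cite{hls}, which extend a theorem of Nakamura \cite{nak}. Arithmetic of arbitrary real coefficients also plays a role in Shokurov's work on complements \cite{sho}.

The implication {\bf(1)}$\Rightarrow${\bf(2)} uses two results from recent preprints, stated as Theorems \ref{gmm} and \ref{finite}. Everything else uses only published results. Our constants are not explicit, and we do not settle the effective adjunction conjecture of Prokhorov and Shokurov recalled in \cite[Conjecture 1.1]{tod}.

\section{Preliminaries.}

\subsection{Notations and Conventions.}

The ground field is $\C$, and boundaries have real coefficients. On birational varieties we use the canonical divisors of one rational top form. For an $\R$-divisor $D$ on a normal projective variety $X$, put
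$$
V_m(D)=H^0(X,\round{mD})=\{u\in\C(X)^*\mid \operatorname{div}u+mD\ge0\}\cup\{0\}.
$$
We write $\kappa(D)\ge0$ if $V_m(D)\ne0$ for some $m>0$. In that case the ratios of nonzero elements of $V_m(D)$, for all $m$, generate the \emph{Iitaka field} of $D$, whose transcendence degree is $\kappa(D)$. We say that $\round{mD}$ \emph{induces the Iitaka fibration} if $V_m(D)\neq 0$ and its ratios already generate this field. Subfields of $\C(X)$ containing $\C$ are finitely generated, so this happens for some $m$, and then for all its multiples. If $D$ is a $\Q$-Cartier $\Q$-divisor, its Iitaka field is algebraically closed in $\C(X)$.

Every lc pair has a crepant $\Q$-factorial dlt modification. Passing to it preserves the spaces $V_m(K_X+\Delta)$ and only adds components of coefficient one.

Vectors are compared coordinate by coordinate. Given divisors $B_1,\dots,B_r$ and $v\in\R^r$, we write $B(v)=\sum v_jB_j$.

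\subsection{Generalities on Mori fibre spaces and cones.}\label{cones}

A \emph{Fano datum} is a klt Fano variety $F$ of positive dimension, together with nonzero reduced divisors $B_1,\dots,B_r$ without common components, such that $B_j\sim_\Q-q_jK_F$ for rational numbers $q_j>0$. Its \emph{degree function} is
$$
\ell(v)=\sum q_jv_j-1 .
$$
Thus $K_F+B(v)\sim_\R-\ell(v)K_F$, and $\ell$ is strictly increasing in each variable.

Let $C$ be the normal affine cone over $F$ with respect to a Cartier multiple of $-K_F$. Denote the cones over the $B_j$ by $B_{C,j}$. These divisors and $K_C$ are $\Q$-Cartier. Blowing up the vertex shows, for $v\ge0$, that
\begin{equation}\label{cone}
(C,B_C(v))\text{ is lc}\iff (F,B(v))\text{ is lc and }\ell(v)\le0
\end{equation}
(see \cite[Lemma 3.1 and Proposition 3.14]{kol}).

We also use \cite[Theorem 18.22]{fa}: if $(Y,\sum b_jB_j)$ is lc, $K_Y$ and the $B_j$ are $\Q$-Cartier, and all $B_j$ pass through one point, then
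\begin{equation}\label{count}
\sum b_j\le\dim Y.
\end{equation}

Fano data arise as follows. Let $(X,\Delta_0)$ be a projective $\Q$-factorial dlt pair such that $K_X+\Delta_0$ is not pseudo-effective. By \cite{bchm}, a minimal model program with scaling ends with a Mori fibre space $X'\to T$. Let $D_1,\dots,D_r$ be the components of $\Delta_0$ which survive on $X'$ and dominate $T$. Let $B_1,\dots,B_r$ be their restrictions to a general fibre $F$.

Then $(F,B_1,\dots,B_r)$ is a Fano datum. Indeed $\rho(X'/T)=1$, and numerical and $\Q$-linear equivalence agree on a klt Fano variety. For a divisor $\Theta$ supported on $\operatorname{Supp}\Delta_0$, let $[\Theta]\in\R^r$ be the vector of its coefficients along $D_1,\dots,D_r$. We have:
\begin{description}
\item[(a)] $(F,B([\Delta_0]))$ is lc and $\ell([\Delta_0])<0$;
\item[(b)] the entries of $[\Delta_0]$ add up to at most $\dim X+1$;
\item[(c)] $\ell([\Theta])\ge0$ if $K_X+\Theta$ is pseudo-effective, and $\ell([\Theta])=0$ if $K_X+\Theta\equiv0$.
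\end{description}
Property {\bf(a)} holds by construction, and {\bf(b)} follows from (\ref{cone}) and (\ref{count}). For {\bf(c)}, a pseudo-effective divisor pushes forward to a pseudo-effective divisor on $X'$, and the curves contracted over $T$ cover $X'$.

\subsection{Sets with gaps.}\label{gaps}

Decreasing the numbers $\gamma_k$ is harmless in the definition of gaps, and it strengthens Theorem \ref{dich}. From now on we assume $1\ge\gamma_0\ge\gamma_1\ge\cdots$.

\begin{defin}
A set $\A\subset[0,1]$ is \emph{$(\gamma,k_0)$-separated} if $\A_\infty\cap(k,k+\gamma_k)=\emptyset$ for all integers $0\le k\le k_0$.
\end{defin}

The nonzero elements of such a set are at least $\gamma_0$. Moreover $\A\cup\{1\}$ is again $(\gamma,k_0)$-separated. Indeed, suppose $s+j\in(k,k+\gamma_k)$ with $s\in\A_\infty$ and $j\in\Z_{\ge0}$. Then $j\le k$ and $s\in(k-j,k-j+\gamma_{k-j})$.

Here are three kinds of sets with gaps.
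\begin{description}
\item[(1)] A DCC set $\A$, since $\A_\infty$ is then DCC.
\item[(2)] A sequence of rational numbers in $(0,1]$ with an irrational limit $\alpha$. A bounded sum has boundedly many terms. So every accumulation point of $\A_\infty$ lies in $\Q+\Z_{>0}\,\alpha$, and is not an integer.
\item[(3)] A compact set $\A\subset(0,1)$ such that $\A\cup\{1\}$ is linearly independent over $\Q$. Here $\A_\infty\setminus\{0\}$ is closed and contains no integer. It is classical that there are Cantor sets of this kind.
\end{description}

\begin{defin}
Let $a\in\R^r$ and $R(a)=\{n\in\Q^r\mid n\cdot a\in\Q\}$. The \emph{rational envelope} of $a$ is $V(a)=a+R(a)^\perp\subset\R^r$. It is the smallest affine subspace defined over $\Q$ that contains $a$.

A \emph{relation} of $a$ is a vector $n\in\Z^r_{\ge0}$ with $n\cdot a\in\Z$. We write $c\preceq a$ if $n\cdot c\le n\cdot a$ for every relation $n$ of $a$.
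\end{defin}

\begin{lemma}\label{below}
Let $c^i\in(0,1]^r$ converge to $a$. Suppose that the entries of $c^i$ form a $(\gamma,k_i)$-separated set, where $k_i\to\infty$. Then $a\in[\gamma_0,1]^r$, and $c^i\preceq a$ for $i\gg0$.
\end{lemma}

\begin{proof}
The first assertion is clear. The cone $(R(a)\otimes\R)\cap\R^r_{\ge0}$ is rational polyhedral, so it is spanned by finitely many relations. It suffices to treat one of these, say $n$, with $n\cdot a=k$. The numbers $n\cdot c^i$ tend to $k$, and they avoid $(k,k+\gamma_k)$ once $k_i\ge k$. Hence they are eventually at most $k$.
\end{proof}

\subsection{Results on fixed coefficients.}

\begin{theo}[{\cite[Theorem 1.1]{hmx}}]\label{acc}
Fix $n$ and a finite set $J\subset\R_{>0}$. Consider lc varieties $Y$ of dimension at most $n$ and $\R$-Cartier divisors $M$ on $Y$ with coefficients in $J$. The log canonical thresholds of these divisors satisfy the ascending chain condition.
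\end{theo}

\begin{theo}[{\cite[Theorem 5.6]{hls}}]\label{poly}
Fix $n$ and $a\in(0,1]^r$. There is an open neighbourhood $W$ of $a$ in $V(a)$ with the following property. If $Y$ is normal and quasi-projective of dimension at most $n$, the $B_j$ are distinct effective Weil divisors, and $(Y,B(a))$ is lc, then $(Y,B(v))$ is lc for all $v\in W$.
\end{theo}

\begin{theo}[{\cite[Theorem 1.3]{hmx}}]\label{bir}
Fix positive integers $d,p$. There is $N$ such that $\round{N(K_X+\Theta)}$ is birational for every projective lc pair of dimension $d$ with $p\Theta$ integral and $K_X+\Theta$ big.
\end{theo}

The next two theorems are used only in Section \ref{iitaka}.

\begin{theo}[{good minimal models, \cite[Theorem 11.1]{oai1}; cf.\ \cite[Section 1]{huls}}]\label{gmm}
Let $(X,\Delta)$ be a projective lc pair with rational coefficients and $K_X+\Delta$ pseudo-effective. There is a projective $\Q$-factorial dlt pair $(X',\Delta')$, with $X'$ birational to $X$, such that:
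\begin{description}
\item[(i)] $\Delta'$ is the strict transform of $\Delta$ plus the reduced sum of the prime divisors of $X'$ that are exceptional over $X$;
\item[(ii)] $K_{X'}+\Delta'$ is semiample;
\item[(iii)] on a common resolution, the pull-back of $K_X+\Delta$ minus that of $K_{X'}+\Delta'$ is effective and exceptional over $X'$.
\end{description}
In particular $V_m(K_X+\Delta)=V_m(K_{X'}+\Delta')$ for all $m$, and $\kappa(K_X+\Delta)\ge0$.
\end{theo}

\begin{theo}[{\cite[Corollary 1.2]{huls}; see also \cite{oai2,oai3}}]\label{finite}
Fix positive integers $d,p$. There is $N$ such that $\round{N(K_X+\Theta)}$ induces the Iitaka fibration for every projective lc pair of dimension $d$ with $p\Theta$ integral and $\kappa(K_X+\Theta)\ge0$.
\end{theo}

\section{Bounding the thresholds.}

We begin with a local statement, and then apply it to cones.

\begin{lemma}\label{local}
Fix $n$ and $a\in(0,1]^r$. There are open neighbourhoods $U\subset\R^r_{>0}$ and $W\subset V(a)\cap\R^r_{>0}$ of $a$ such that the following hold.
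\begin{description}
\item[(i)] If $c\in U$ and $c\preceq a$, then $c\le v$ for some $v\in W$.
\item[(ii)] Let $Y$ be normal and quasi-projective of dimension at most $n$. Let $B_1,\dots,B_r$ be nonzero reduced divisors without common components, and assume that $K_Y$ and the $B_j$ are $\Q$-Cartier. If $(Y,B(b))$ is lc for some $b\in U$, then $(Y,B(v))$ is lc for every $v\in W$.
\end{description}
\end{lemma}

\begin{proof}
Apply Theorem \ref{acc} with $J=\{a_1,\dots,a_r\}$. There is $\epsilon\in(0,1)$ such that none of the thresholds lies in $[1-\epsilon,1)$. Choose $U$ so that $b\ge(1-\epsilon)a$ for all $b\in U$. In the situation of {\bf(ii)}, the threshold of $B(a)$ is at least $1-\epsilon$, hence at least $1$. So $(Y,B(a))$ is lc, and Theorem \ref{poly} supplies $W$. By Lemma \ref{aux} below, {\bf(i)} holds after shrinking $U$.
\end{proof}

\begin{lemma}\label{fano}
Fix $d$ and $a\in(0,1]^r$. There is a neighbourhood $U$ of $a$ with the following property. Let $(F,B_1,\dots,B_r)$ be a Fano datum of dimension at most $d$. Suppose that $(F,B(b))$ is lc and $\ell(b)\le0$ for some $b\in U$. Then every $c\in U$ with $c\preceq a$ satisfies $\ell(c)\le0$. If $\ell(c)=0$ for such a $c$, then $\ell(a)=0$.
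\end{lemma}

\begin{proof}
Take $U$ and $W$ from Lemma \ref{local} with $n=d+1$. By (\ref{cone}) the cone $(C,B_C(b))$ is lc. Hence $(C,B_C(v))$ is lc for all $v\in W$, and (\ref{cone}) gives $\ell\le0$ on $W$.

Choose $v\in W$ with $c\le v$. Then $\ell(c)\le\ell(v)\le0$. If $\ell(c)=0$, the affine function $\ell$ attains its maximum over the open set $W\subset V(a)$ at $v$. So it vanishes on $V(a)$, and in particular at $a$.
\end{proof}

The next theorem says that a part of the boundary which can be lowered at all can be lowered by a uniform amount. We allow the coefficients to be slightly smaller than those of a separated set, because we will later approximate real boundaries from below.

\begin{theo}\label{psef}
Fix $d$ and $\gamma$. There are an integer $k_0$ and a rational number $\beta\in(0,\frac12]$ with the following property. Let $(X,\Delta)$ be a projective $\Q$-factorial dlt pair of dimension $d$. Let $\Delta^+$ and $\Gamma$ be $\R$-divisors such that
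\begin{description}
\item[(1)] the coefficients of $\Delta^+$ form a $(\gamma,k_0)$-separated subset of $[0,1]$;
\item[(2)] $(1-\beta)\Delta^+\le\Delta\le\Delta^+$ and $0\le\Gamma\le\Delta$;
\item[(3)] $K_X+\Delta-\epsilon\Gamma$ is pseudo-effective for some $\epsilon>0$.
\end{description}
Then $K_X+\Delta-\beta\Gamma$ is pseudo-effective.
\end{theo}

\begin{proof}
Suppose not. For every $i\ge1$ we then have a counterexample $X_i,\Delta_i,\Delta_i^+,\Gamma_i,\epsilon_i$ with $k_0=i$ and $\beta=\beta_i=1/(i+1)$.

{\bf Step I. Passing to a Fano fibre.} Apply the construction of \S\ref{cones} to the boundary $\Delta_i-\beta_i\Gamma_i$, which has the same support as $\Delta_i^+$. We obtain a Fano datum on a variety $F_i$, with $r_i$ divisors and degree function $\ell_i$. Put
$$
b^i=[\Delta_i-\beta_i\Gamma_i],\qquad c^i=[\Delta_i^+].
$$
By {\bf(a)} and {\bf(c)}, the pair $(F_i,B(b^i))$ is lc and
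$$
\ell_i(b^i)<0\le\ell_i([\Delta_i-\epsilon_i\Gamma_i]).
$$
Therefore $[\Gamma_i]\ne0$. Since $\ell_i$ is strictly increasing in each variable,
\begin{equation}\label{pos}
\ell_i(c^i)\ge\ell_i([\Delta_i])>0 .
\end{equation}

{\bf Step II. Taking the limit.} We have $(1-\beta_i)^2c^i\le b^i\le c^i$. So the entries of $b^i$ are at least $\gamma_0/4$, and {\bf(b)} gives $r_i\le4(d+1)/\gamma_0$. Along a subsequence $r_i$ is constant and $c^i$ converges to a vector $a$. Then $b^i$ also converges to $a$.

By Lemma \ref{below}, $c^i\preceq a$ for $i\gg0$. Lemma \ref{fano} now gives $\ell_i(c^i)\le0$ for $i\gg0$, which contradicts (\ref{pos}).
\end{proof}

\begin{proof}[Proof of {\bf(1)}$\Rightarrow${\bf(4)} in Theorem \ref{main}]
Suppose that $(X_i,(1-\beta_i)\Delta_i)$ is lc with $\beta_i\to0$, while $(X_i,\Delta_i)$ is not lc at a point $x_i$. Replace $X_i$ by an affine neighbourhood of $x_i$ in which all components of $\Delta_i$ pass through $x_i$. By (\ref{count}) their number is bounded.

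Along a subsequence the coefficient vectors $c^i$ of $\Delta_i$ have the same length and converge to some $a$. Lemma \ref{below} gives $c^i\preceq a$ for $i\gg0$. Apply Lemma \ref{local} with $b=(1-\beta_i)c^i$. For $i\gg0$ it shows that $(X_i,B(v))$ is lc for some $v\ge c^i$. Hence $(X_i,\Delta_i)$ is lc, a contradiction.
\end{proof}

\subsection{Auxiliary Lemma.}

\begin{lemma}\label{aux}
For $a\in\R^r$ there is a constant $M$ such that, whenever $c\preceq a$, some $v\in V(a)$ satisfies $c\le v$ and $|v-a|\le M|c-a|$.
\end{lemma}

\begin{proof}
The relations of $a$ span the cone $P=(R(a)\otimes\R)\cap\R^r_{\ge0}$. So $c\preceq a$ means that $c-a$ lies in the polar cone of $P$. By duality for polyhedral cones, this polar cone is $R(a)^\perp+\R^r_{\le0}$. It is generated by a finite set $G$, made up of a basis of $R(a)^\perp$, the negatives of these basis vectors, and the negatives of the coordinate vectors.

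By Carath\'eodory's theorem, $c-a$ is a non-negative combination of a linearly independent subset of $G$. There are finitely many such subsets, so the coefficients are at most a constant times $|c-a|$. Let $w$ be the sum of the terms coming from $R(a)^\perp$. Then $c-a\le w$, and we take $v=a+w$.
\end{proof}

\section{The coefficients of log Calabi--Yau pairs.}

To control the general fibre of the Iitaka fibration, we extend the global ACC \cite[Theorem 1.5]{hmx} to sets with gaps.

\begin{theo}\label{cy}
Suppose that $\A$ has gaps. For every $d$ there is a finite set $\A_0\subset\A$ with the following property. If $(X,\Delta)$ is a projective lc pair of dimension at most $d$ with coefficients in $\A$ and $K_X+\Delta\equiv0$, then the coefficients of $\Delta$ are in $\A_0$.
\end{theo}

\begin{proof}
We may assume that $1\in\A$ and that the pairs are $\Q$-factorial and dlt. Suppose that there are such pairs $(X_i,\Delta_i)$, with components $S_i$ whose coefficients are pairwise distinct.

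Put $\epsilon_i=\gamma_0/2i$. The divisor $K_{X_i}+\Delta_i-\epsilon_iS_i\equiv-\epsilon_iS_i$ is not pseudo-effective, so \S\ref{cones} gives a Fano datum with degree function $\ell_i$. Let $b^i=[\Delta_i-\epsilon_iS_i]$ and $c^i=[\Delta_i]$. Then $\ell_i(b^i)<0=\ell_i(c^i)$. So $S_i$ is one of the divisors $D_j$, say the first.

By {\bf(b)} the lengths of these vectors are bounded. Along a subsequence they are constant, and $b^i$ and $c^i$ converge to the same vector $a$. Lemmas \ref{below} and \ref{fano} give
\begin{equation}\label{zero}
\ell_i(a)=\ell_i(c^i)=0\qquad\text{for }i\gg0 .
\end{equation}
Clear denominators in one of the equations $\ell_i(a)=0$. This gives a relation $n\cdot a=k$ in which every $n_j$ is positive.

We claim that $c^i\le a$ for $i\gg0$. Otherwise there is an index $j$ with $c^i_j>a_j$ for infinitely many $i$. For each such $i$, and for $i'$ sufficiently large depending on $i$, the number
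$$
n_jc^i_j+\sum_{l\ne j}n_lc^{i'}_l\in\A_\infty
$$
lies in the interval $\big(k,\,k+2n_j(c^i_j-a_j)\big)$. As $c^i_j\to a_j$, this contradicts the gap at $k$.

Since $\ell_i$ is strictly increasing in each variable, the claim and (\ref{zero}) give $c^i=a$ for $i\gg0$. But the first entries of the $c^i$ are pairwise distinct.
\end{proof}

\section{Iitaka fibrations for pairs of arbitrary log Kodaira dimension.}\label{iitaka}

We now prove {\bf(1)}$\Rightarrow${\bf(2)} in Theorem \ref{main}.

\begin{theo}
Suppose that $\A$ has gaps. There is $N=N(d,\A)$ such that $\round{N(K_X+\Delta)}$ induces the Iitaka fibration for every projective lc pair of dimension $d$ with coefficients in $\A$ and $\kappa(K_X+\Delta)\ge0$.
\end{theo}

\begin{proof}
We may assume that $1\in\A$ and that $(X,\Delta)$ is $\Q$-factorial and dlt. Let $\gamma$ be a sequence of gaps for $\A$. Take $\beta$ from Theorem \ref{psef} and $\A_0$ from Theorem \ref{cy}. Fix a positive integer $p$ which clears the denominators of $\A_0\cap\Q$ and satisfies $1/p\le\beta\gamma_0/4$. We show that the number $N=N(d,p)$ of Theorem \ref{finite} works.

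{\bf Step I. A rational approximation.} Write $\Delta_m=\round{m\Delta}/m$. Choose $m$ such that $\round{m(K_X+\Delta)}=m(K_X+\Delta_m)$ induces the Iitaka fibration. Then choose a multiple $m'$ of $m$ so large that
$$
\Delta_{m'}\ge(1-\beta)\Delta
\quad\text{and}\quad
\operatorname{Supp}(\Delta_{m'}-\Delta_m)=\operatorname{Supp}(\Delta-\Delta_m).
$$
The integers $m$ and $m'$ may depend on the pair. Since $\Delta_m\le\Delta_{m'}\le\Delta$, the divisors $K_X+\Delta_{m'}$ and $K_X+\Delta$ have the same Iitaka field.

Let $(X',\Delta')$ be a good minimal model of $(X,\Delta_{m'})$, as in Theorem \ref{gmm}. There is a contraction $f\colon X'\to Z$ with $K_{X'}+\Delta'\sim_\Q f^*A$ for an ample $\Q$-divisor $A$. The common Iitaka field is $\C(Z)$.

Let $\Delta^+$ be the strict transform of $\Delta$ plus the reduced sum of the prime divisors of $X'$ that are exceptional over $X$. Its coefficients are in $\A$, and
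$$
(1-\beta)\Delta^+\le\Delta'\le\Delta^+ .
$$

{\bf Step II. The horizontal coefficients.} Call a prime divisor on $X'$ horizontal if it dominates $Z$, and vertical otherwise. We claim that the horizontal coefficients of $\Delta'$ are in $\frac1p\Z$.

Pick $0\ne u\in V_m(K_X+\Delta_m)$. Then $u\in V_m(K_{X'}+\Delta')$, so
$$
E=\tfrac1m\operatorname{div}u+K_{X'}+\Delta'
$$
is effective. It contains the strict transform of $\Delta_{m'}-\Delta_m$. By the choice of $m'$, its support therefore contains that of $\Delta^+-\Delta'$. Since $E\sim_\Q f^*A$, it has no horizontal component.

Hence $\Delta'$ and $\Delta^+$ have the same horizontal part, and the horizontal coefficients of $\Delta'$ are in $\A\cap\Q$. They are the coefficients of the restriction of $\Delta'$ to a general fibre of $f$. This restriction is an lc pair with numerically trivial log canonical divisor. By Theorem \ref{cy} the coefficients lie in $\A_0\cap\Q$, which proves the claim.

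{\bf Step III. Lowering the vertical coefficients.} Let $\Gamma$ be the vertical part of $\Delta'$. We have $\Gamma\le f^*H$ for some effective Cartier divisor $H$ on $Z$. (If $Z$ is a point, then $\Gamma=0$.) Since $A$ is ample, $K_{X'}+\Delta'-\epsilon\Gamma$ is pseudo-effective for small $\epsilon>0$.

By Theorem \ref{psef}, $K_{X'}+\Delta'-\beta\Gamma$ is pseudo-effective. By Theorem \ref{gmm} it is $\Q$-linearly equivalent to an effective divisor. Averaging it with $K_{X'}+\Delta'$, we get
$$
\kappa\big(K_{X'}+\Delta'-\tfrac\beta2\Gamma\big)\ge\dim Z .
$$

Put $\Theta=\round{p\Delta'}/p$. By Step II, $\Theta$ and $\Delta'$ have the same horizontal part. Each nonzero coefficient of $\Gamma$ is at least $\gamma_0/2$, and rounding lowers it by less than $1/p\le\beta\gamma_0/4$. Thus
$$
\Delta'-\tfrac\beta2\Gamma\le\Theta\le\Delta' .
$$
The Iitaka field of $K_{X'}+\Theta$ is therefore a subfield of $\C(Z)$ of transcendence degree $\dim Z$. It is algebraically closed in $\C(X)$, so it equals $\C(Z)$.

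{\bf Step IV. Conclusion.} The pair $(X',\Theta)$ is lc and $p\Theta$ is integral. By Theorem \ref{finite}, the space $V_N(K_{X'}+\Theta)$ is nonzero and its ratios generate $\C(Z)$. The theorem follows from the inclusions
$$
V_N(K_{X'}+\Theta)\subset V_N(K_{X'}+\Delta')=V_N(K_X+\Delta_{m'})\subset V_N(K_X+\Delta).
$$
\end{proof}

\section{Birational boundedness for pairs of log general type.}

\begin{proof}[Proof of Theorem \ref{dich}]
Take $k_0$ and $\beta$ from Theorem \ref{psef}. Choose $p$ with $1/p\le\beta\gamma_0/2$, and let $N=N(d,p)$ be given by Theorem \ref{bir}.

Suppose that {\bf(ii)} fails, so that the coefficients of $\Delta$ are $(\gamma,k_0)$-separated. This persists on a $\Q$-factorial dlt modification, to which we pass. Bigness is an open condition, so Theorem \ref{psef} applies with $\Gamma=\Delta^+=\Delta$. Hence $K_X+(1-\beta)\Delta$ is pseudo-effective, and $K_X+(1-\frac\beta2)\Delta$ is big.

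The boundary $\Theta=\round{p\Delta}/p$ satisfies $(1-\frac\beta2)\Delta\le\Theta\le\Delta$. So $(X,\Theta)$ is lc and $K_X+\Theta$ is big. The subspace $V_N(K_X+\Theta)$ of $V_N(K_X+\Delta)$ then defines a birational map, and {\bf(i)} follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $\A$ has gaps. By Theorem \ref{dich}, $\round{N(K_X+\Delta)}$ is birational whenever $K_X+\Delta$ is big. Then $\vol(K_X+\Delta)\ge N^{-d}$, which is {\bf(3)}. We have already proved {\bf(2)} and {\bf(4)}.

Conversely, suppose that $s_i\in\A_\infty$ decreases strictly to an integer $k\ge0$. We may assume $k\ge2$. Indeed, if $k=1$ we double $s_i$, and if $k=0$ we replace $s_i$ by its least multiple exceeding $2$.

Write $s_i=\sum_ja_{ij}$ with $0\neq a_{ij}\in\A$. Let $\Delta_i=\sum_ja_{ij}H_j$, where the $H_j$ are general hyperplanes in $\PP^{k-1}$. This is a log smooth lc pair, and its log canonical divisor has degree $s_i-k>0$.

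The volumes $(s_i-k)^{k-1}$ tend to zero, so {\bf(3)} fails. For fixed $N$ and $i\gg0$, the integral divisor $\round{N(K_{\PP^{k-1}}+\Delta_i)}$ has degree at most $N(s_i-k)<1$. Its space of sections has dimension at most one, so {\bf(2)} fails. Finally, the cone over $\Delta_i$ in $\mathbb{A}^k$ has log canonical threshold $k/s_i$. These numbers are less than one and tend to one, so {\bf(4)} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{interval}]
The set $\mathcal{S}_\infty$ is closed, DCC and rational. So $T=\mathcal{S}_\infty+\Z_{>0}\,\alpha$ is closed and contains no integer. Choose $\gamma_k$ less than half the distance from $k$ to $T$, and such that $\mathcal{S}_\infty$ misses $(k,k+\gamma_k)$. Take $N$ and $k_0$ from Theorem \ref{dich}.

If $\epsilon<\alpha/2$, a sum not exceeding $k_0+1$ has at most $2(k_0+1)/\alpha$ terms in $(\alpha-\epsilon,\alpha+\epsilon)$. If it has at least one such term, it is within $2\epsilon(k_0+1)/\alpha$ of $T$. Hence $\mathcal{S}\cup(\alpha-\epsilon,\alpha+\epsilon)$ is $(\gamma,k_0)$-separated for small $\epsilon$, and Theorem \ref{dich} applies.
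\end{proof}

{\em Remark.} Even for klt surfaces, it does not suffice to have gaps at a fixed finite list of integers. Let $n\ge3$ be odd and put $a=(n+2)/2n$, a fraction in lowest terms. For $j_0\gg0$, the set $\{a+1/j\mid j\ge j_0\}$ has a gap at every $k\le n+1$. But if $D$ is a general curve of degree $2n$ on $X=\PP(1,1,n)$, then $(X,(a+1/j)D)$ is klt of volume $4n/j^2$.

\medskip
{\em Remark.} Theorem \ref{dich} has no direct analogue in Kodaira dimension zero. Take four points on $\PP^1$ with coefficients $a,a,1-a,1-a$, where $a$ is rational and close to a fixed irrational $\alpha$. For a suitable $\gamma$ depending on $\alpha$, and for any $k_0$, these coefficients are $(\gamma,k_0)$-separated once $a$ is close enough to $\alpha$. Yet $\round{m(K_{\PP^1}+\Delta)}$ has a section only when $ma\in\Z$. This is why the proof of Theorem \ref{cy} adds coefficients taken from different pairs.

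\end{document}
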